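\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\def\om{\omega}
\def\Om{\Omega}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\si{\sigma}
\def\de{\delta}
\def\ep{\epsilon}
\def\al{\alpha}
\def\ov{\overline}
\def\nt{\noindent}
\def\mc{\mathcal}
\def\R{{\mathrm{R}}}

\begin{document}

\title[Orienting real Seiberg-Witten moduli spaces]
{Complex structures and orientations in real Seiberg-Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Tian and Wang on integer
valued real Seiberg-Witten invariants, in a corrected form. The proof
needs neither a K\"ahler metric nor the index theorem for families.
Two examples show that the original statement requires correction in
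both of its cases.
\end{abstract}

\maketitle

\nt 2020 MS Classification: 57K41, 57R57, 14P25

\section{Introduction}

Real Seiberg-Witten theory counts the monopoles on a 4-manifold $X$
that are fixed by an anti-linear lifting of an involution $\si$. The
analysis is inherited from the ordinary theory. The orientations are
not, because the fixed spinors no longer form a complex vector space.
To count with signs, one has to trivialize a determinant line bundle
$\det\de_\R$ over the real configuration space $\mc{B}^*_\R$.

The theory was introduced by Tian and Wang. Their main result
\cite[Theorem 1.1]{tw} concerns a K\"ahler surface with a real
structure, and a compatible spin$^c$ structure $S$ with determinant
$L$. It asserts that the signed count is a well-defined integer when
$H^1(X,{\bf R})=0$, and also when $4\mid c_1(L)$. Our aim is a simpler
proof. However, {\em the statement is false as it stands}: in each case
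there are examples where the signs do not exist (Theorem \ref{B}). We
therefore add one condition to each case, while allowing $X$ to be any
smooth 4-manifold (see Theorems \ref{one} and \ref{two}). A
superscript $-$ denotes the $\si$-anti-invariant part of a cohomology
group, $s_X$ is the signature, and
$$b^1_\R=\dim H^1(X,{\bf R})^-,\quad b^+_\R=\dim H^+(X,{\bf R})^-,\quad
d=\tfrac18(c_1(L)^2-s_X).$$

\begin{thm}\label{A}
Let $X$ be a closed connected oriented 4-manifold, $\si$ an orientation
preserving involution whose fixed set $X_\R$ is a surface, possibly
empty, and $S$ a real spin$^c$ structure. Assume one of the following.

(i) $b^1_\R=0$ and $d$ is even.

(ii) $S\cong S_0\otimes M^2$, where $M$ is a complex line bundle and
$S_0$ is the spinor bundle of a $\si$-invariant spin structure.

\nt Then $\det\de_\R\to\mc{B}^*_\R$ is trivial. Hence, if $b^+_\R>0$ and
the virtual dimension is zero, the real Seiberg-Witten invariant is a
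well-defined integer (on each chamber if $b^+_\R=1$). Its sign is fixed
by an orientation of the line (\ref{line}) below, and its absolute
value involves no choice.
\end{thm}

The inequality $b^+_\R>0$ is automatic for real K\"ahler surfaces, and
virtual dimension zero is the standing assumption for the integer
invariants in \cite[Section 4]{tw}. In (i) the added condition is that
$d$ be even, and it is necessary as well as sufficient. In (ii) neither
$M$ nor the isomorphism has to be real. Since $4\mid c_1(L)$ exactly
when $S\cong S_0\otimes M^2$ for {\em some} spin structure, the only
added condition is the invariance of that spin structure. Corollary
\ref{four} lists cases where $4\mid c_1(L)$ is enough. We do not claim
that invariance is necessary, but it cannot simply be dropped
(Propositions \ref{quintic} and \ref{biell}):

\begin{thm}\label{B}
There are real K\"ahler surfaces with real spin$^c$ structures of
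virtual dimension zero, one with $H^1(X,{\bf R})=0$ and one with
$4\mid c_1(L)$, for which $\det\de_\R$ is non-trivial. It is even
non-trivial along a loop of solutions whose perturbations stay in one
chamber.
\end{thm}

The argument in \cite{tw} for the case $4\mid c_1(L)$ combines the index
theorem for families, the complex and spin structures of the Picard
torus, and a theorem of Wang on the orientability of real parts. We
replace all of this by two uses of the fact that a complex vector space
is oriented. When $L$ is trivial as a real bundle, every real gauge
transformation is a product of two complex structures. The general case
differs from this one by summands $E\oplus\si^*\ov{E}$, on which the
real Dirac operator is complex linear.

That orientability is governed by the parity of $d$ and by $w_1$ of the
real Dirac index bundle was shown by Nakamura
\cite[Proposition 2.15]{n} for free involutions and by Baraglia
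\cite{b1} in general. In particular case (i) is in \cite{b1}, and we
include its short proof for completeness. For $b^1_\R>0$, orientability
enters as a hypothesis in the definitions of integer invariants in
\cite{b1, l}; the real index bundle is expressed as a Fourier-Mukai
transform in \cite{b2}. We know of no treatment of the condition
$4\mid c_1(L)$ other than \cite{tw}. Okonek and Teleman \cite{ot}
stressed that the Chern class of a real determinant bundle is not
enough to compute $w_1$ of its real part, which is the phenomenon
behind our second example. The quaternionic symmetry used in
Proposition \ref{quat} is a standard feature of real spin structures
\cite{k, mi, b1}. Stabilizing by doubled bundles is familiar from real
Gromov-Witten theory \cite{gz, gi}, and the construction in Proposition
\ref{twist} is the excision argument of $KR$-theory \cite{a1}, written
out in terms of bundles.

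Section \ref{eq} sets up the equations and reduces the definition of the
invariant to the triviality of $\det\de_\R$. Section \ref{det} turns this
into the triviality of a character of the gauge group, and contains the
two main steps. Theorem \ref{A} is deduced in Section \ref{ori}, and the
examples occupy Section \ref{non}. No result of \cite{tw} is used. Its
second theorem, on the critical points of the Seiberg-Witten
projection, is a separate matter that we do not consider.

\section{Real liftings and real moduli spaces}\label{eq}

\subsection{Real bundles}
Let $(X,\si)$ be as in Theorem \ref{A}, with an invariant metric. A
{\em real bundle} will mean a Hermitian bundle with an anti-linear
isometric involution $\tau$ covering $\si$. Sections, maps and
connections are {\em real} if they are $\tau$-invariant. On complex
valued functions and forms, $\tau\al=\ov{\si^*\al}$.

For any Hermitian bundle $E$ put $E'=\si^*\ov{E}$, and write
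$v\mapsto v'$ for the tautological anti-linear map $E_x\to E'_{\si x}$.
Exchanging $v$ and $v'$ makes $E\oplus E'$ a real bundle. For a line
bundle $M$, the {\em norm}
$$N(M)=M\otimes M',\qquad \tau(u\otimes v')=v\otimes u',$$
is also a real bundle. There are real isomorphisms $N(M^2)\cong N(M)^2$
and $N(M)\cong\La^2(M\oplus M')$, the latter being
$u\otimes v'\mapsto i\,u\wedge v'$.

A {\em real spin$^c$ structure} is a spinor bundle $S=S^+\oplus S^-$ in
which $S^\pm$ are real bundles and
$\tau(\xi\cdot\Phi)=\si_*\xi\cdot\tau\Phi$ for $\xi\in TX$. This is the
spinorial form of compatibility with $\si$ in \cite{tw}. The determinant
$L=\La^2S^+$ is then a real bundle.

\subsection{The equations and the signed count}
Sobolev completions are understood. Let $\mc{A}_\R$ be the affine space
of real spin$^c$ connections, which is non-empty by averaging. The group
$$\mc{G}_\R=\{g:X\to S^1\mid g\circ\si=\bar g\}$$
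acts on $\mc{C}_\R=\mc{A}_\R\times\Ga(S^+)_\R$ by
$g(A,\Phi)=(A-g^{-1}dg,g\Phi)$. It acts freely on the connected set
$\mc{C}^*_\R=\{\Phi\neq0\}$, with quotient $\mc{B}^*_\R$. For
$h\in(i\Om^2_+)_\R$ the equations are
\begin{equation}\label{sw}
D_A\Phi=0,\qquad F^+_A=q(\Phi)-h,
\end{equation}
where $F_A$ is the curvature induced on $L$. Solutions with $\Phi=0$
occur only on the wall $\{-F_A^+\mid A\in\mc{A}_\R\}$, a closed affine
subspace of codimension $b^+_\R$. Let $Q_\R$ be its complement. This is
connected if $b^+_\R>1$ and consists of two chambers if $b^+_\R=1$. Let
${\bf M}_\R$ be the space of real solutions $(A,\Phi,h)$ with
$h\in Q_\R$, modulo $\mc{G}_\R$, and let $\pi_\R:{\bf M}_\R\to Q_\R$ be
the projection.

Linearizing (\ref{sw}) and adding the Coulomb gauge condition gives a
$\mc{G}_\R$-equivariant family of Fredholm operators
$$\de_\R:(i\Om^1)_\R\oplus\Ga(S^+)_\R\longrightarrow
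(i\Om^0\oplus i\Om^2_+)_\R\oplus\Ga(S^-)_\R,$$
parameterized by all of $\mc{C}_\R$. At $\Phi=0$ it is the direct sum of
$(d^*,2d^+)$ and the restriction $D_{A,\R}$ of $D_A$ to real spinors. The
first summand has kernel $iH^1(X,{\bf R})^-$ and cokernel
$iH^+(X,{\bf R})^-$. The second has complexification $D_A$, hence index
$d$. So the virtual dimension is $m=d+b^1_\R-b^+_\R$.

We use the usual Coulomb slices and two facts from the ordinary theory
\cite{m}:

(T) At a solution with $\Phi\ne0$, the linearization of (\ref{sw}) in
the variables $(A,\Phi,h)$ is surjective.

(C) Fix a connection $A_0$, and let the metric and $h$ range over a
compact family. The solutions for which $A-A_0$ is coclosed, with
harmonic part in a given compact set, form a compact set.

\begin{pro}\label{count}
Suppose $b^+_\R>0$, $m=0$, and $\det\de_\R\to\mc{B}^*_\R$ is oriented.
Then for generic $h$ the set $\pi_\R^{-1}(h)$ is finite, and its signed
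count is independent of the invariant metric and of $h$, within a
chamber if $b^+_\R=1$.
\end{pro}

\nt{\bf Proof.} An equivariant linear surjection is surjective on fixed
subspaces, by averaging. Thus (T) and the real parts of the Coulomb
slices make ${\bf M}_\R$ a Banach manifold. As usual, $D\pi_\R$ has the
same kernel and cokernel as $\de_\R$.

Take $A_0$ real. The Hodge decomposition commutes with $\tau$, so the
exact part of $A-A_0$ is $df$ with $f\in(i\Om^0)_\R$, and
$e^f\in\mc{G}_\R$ removes it. If $u:X\to S^1$ is harmonic with class in
$H^1(X,{\bf Z})^-$, then $u\cdot\ov{u\circ\si}$ is a harmonic element of
$\mc{G}_\R$ with class $2[u]$. These elements translate the harmonic part
of $A-A_0$ by a lattice of full rank in $iH^1(X,{\bf R})^-$. Hence (C)
shows that $\pi_\R$ is proper.

By the Sard-Smale theorem a generic fiber is therefore a finite set on
which $\de_\R$ is invertible. Each of its points receives a sign, by
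comparing the given orientation with the canonical orientation of the
determinant of an invertible operator. The invariant metrics form a
convex set, so the given orientation extends uniquely over them. The
same arguments apply to a generic path of metrics and perturbations
missing the walls. They yield a compact oriented cobordism between the
two signed sets. \qed

\medskip
This signed count is the {\em real Seiberg-Witten invariant}.

\section{Determinant bundles and the orientation character}\label{det}

\subsection{The orientation character}
The lines $\det D_{A,\R}$ form a bundle over the affine space
$\mc{A}_\R$, and this bundle has exactly two orientations. Let $k$ be a
linear or anti-linear isometry of $S$ which covers the identity of $X$,
preserves $S^\pm$, and commutes with $\tau$ and with Clifford
multiplication by $TX$. Conjugation by $k$ is an affine map
$A\mapsto kA$ of $\mc{A}_\R$, and $D_{kA}=kD_Ak^{-1}$. So $k$ either
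preserves or exchanges the two orientations. For gauge transformations
this defines a locally constant homomorphism
$$\chi_S:\mc{G}_\R\to\{\pm1\}.$$
For a real bundle $V$ of any rank we define $\chi_{S\otimes V}$ in the
same way, using the affine space of real unitary Clifford connections
on $S\otimes V$. It depends on $V$ only up to real isomorphism.

\begin{pro}\label{crit}
The monodromy of the orientations of $\det\de_\R$ around the image of a
path in $\mc{C}^*_\R$ from $c$ to $gc$ is $\chi_S(g)$. Hence
$\det\de_\R\to\mc{B}^*_\R$ is trivial if and only if $\chi_S=1$. In that
case, for any $A_0\in\mc{A}_\R$, its orientations correspond to those of
the line
\begin{equation}\label{line}
\det H^1(X,{\bf R})^-\otimes\det H^+(X,{\bf R})^-\otimes\det D_{A_0,\R}.
\end{equation}
\end{pro}

\nt{\bf Proof.} Over the affine space $\mc{C}_\R$ the bundle $\det\de_\R$
has two orientations, and the monodromy records whether $g$ exchanges
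them. This can be tested on the invariant subspace $\Phi=0$. There
$\det\de_\R=\det(d^*,2d^+)\otimes\det D_{A,\R}$, and $g$ acts trivially on
the first factor. \qed

\begin{lem}\label{add}
For real bundles $V,W$ and any Hermitian bundle $E$,
$$\chi_{S\otimes(V\oplus W)}=\chi_{S\otimes V}\,\chi_{S\otimes W},\qquad
\chi_{S\otimes(E\oplus E')}=1.$$
\end{lem}

\nt{\bf Proof.} We may compute with a fixed real connection on the
twisting bundle, letting only $A\in\mc{A}_\R$ vary. A direct sum
connection gives the first formula. For the second, take the sum of a
connection on $E$ and its conjugate on $E'$. The map
$\Phi\mapsto\Phi+\tau\Phi$ identifies $\Ga(S\otimes E)$ with
$\Ga(S\otimes(E\oplus E'))_\R$. Under this identification the Dirac
operators and the action of $\mc{G}_\R$ are complex linear, so the
complex orientation is preserved. \qed

\subsection{Gauge transformations as products of complex structures}

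\begin{pro}\label{quat}
If $L$ is trivial as a real bundle, then $\chi_S=1$ and $X_\R$ is
orientable.
\end{pro}

\nt{\bf Proof.} A real unit section $\ell$ of $L$ reduces the structure
group of $S$ to $Spin(4)=Sp(1)\times Sp(1)$. This gives an anti-linear
isometry $j$ of $S^\pm$ which commutes with Clifford multiplication and
has $j^2=-1$. On $S^+$ it is determined by
$\Phi\wedge\Psi=\langle\Psi,j\Phi\rangle\ell$. As $\ell$ is real, $j$
commutes with $\tau$ on $S^+$, and hence on $S^-$.

Let $g\in\mc{G}_\R$ and put $k=gj$. Then $k^2=g\bar g\,j^2=-1$. So $k$
acts on $\mc{A}_\R$ as an affine involution, and it fixes the midpoint
$A$ of $A_0$ and $kA_0$. On the kernel and cokernel of $D_{A,\R}$ it is a
complex structure, and therefore has determinant $1$. Thus $gj$
preserves the orientations. Taking $g=1$, so does $j$. Hence so does
$g=(gj)j^{-1}$.

Now let $e_1,e_2$ be an orthonormal basis of $T_xX_\R$. The Clifford
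product $e_1e_2$ and the map $j$ are both orthogonal complex structures
on the Euclidean plane $(S^+_x)^\tau$, so there $e_1e_2=\pm j$. The bases
giving the plus sign orient $X_\R$. \qed

\subsection{Twisting by a norm}

\begin{pro}\label{twist}
If the complex line bundle $M$ is trivial over $X_\R$, then
$\chi_{S\otimes N(M)}=\chi_S$ for every real spin$^c$ structure $S$.
\end{pro}

\nt{\bf Proof.} Choose a section $s$ of $M$ with no zeros on $X_\R$. Then
$e(x)=(s(x),s(\si x)')$ is a real section of $V=M\oplus M'$. Away from
$X_\R$ the values $s(x)$ and $s(\si x)$ can be varied independently. So
for generic $s$ the section $e$ is transverse to zero, and its zeros
form finitely many pairs $\{x,\si x\}$ with $x\ne\si x$. Choose an open
set $U$, disjoint from $\si U$, which contains one point of each pair.

Put $W={\bf C}\oplus\La^2V\cong{\bf C}\oplus N(M)$, and let $\iota_e$ be
the adjoint of $e\wedge:V\to\La^2V$. The real map
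$$f:W\to V,\qquad f(c,w)=ce+\iota_ew,$$
is an isomorphism wherever $e\neq0$. Let $T=X\times{\bf C}^2$, and choose
a linear map $r:T\to V$ which has compact support in $U$ and is
surjective at the zeros of $e$ in $U$. Define $r':T'\to V$ by
$r'(t')=\tau r(t)$. Then
$$f+r+r':W\oplus T\oplus T'\longrightarrow V$$
is real and everywhere surjective.

Let $E\subset W\oplus T$ be the subbundle equal to $\ker(f+r)$ over $U$
and to $T$ outside the support of $r$. The two descriptions agree on the
overlap, where $r=0$ and $f$ is invertible. The kernel of $f+r+r'$ is
$E\oplus\tau E$: it is $E\oplus T'$ over $U$, it is $T\oplus\tau E$ over
$\si U$, and it is $T\oplus T'$ elsewhere. Splitting orthogonally, we
obtain a real isomorphism
$${\bf C}\oplus N(M)\oplus(T\oplus T')\;\cong\;(M\oplus M')\oplus(E\oplus E').$$
Lemma \ref{add} now gives $\chi_S\,\chi_{S\otimes N(M)}=1$. \qed

\section{Integer invariants in the orientable cases}\label{ori}

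Together with Propositions \ref{count} and \ref{crit}, the next two
theorems prove Theorem \ref{A}.

\begin{thm}\label{one}
Suppose $b^1_\R=0$. Then $\chi_S=1$ if and only if $d$ is even.
\end{thm}

\nt{\bf Proof.} The class of any $g\in\mc{G}_\R$ lies in
$H^1(X,{\bf Z})^-=0$. So $g=e^{i\theta}$, where
$\theta+\theta\circ\si=2\pi n$ for an integer $n$. The path
$(-1)^ne^{it(\theta-\pi n)}$ joins $(-1)^n$ to $g$ in $\mc{G}_\R$, so only
$\chi_S(-1)$ matters. The element $-1$ fixes every connection and acts
as $-1$ on the kernel and cokernel of $D_{A,\R}$. Hence
$\chi_S(-1)=(-1)^d$. \qed

\begin{thm}\label{two}
Suppose $S\cong S_0\otimes M^2$, where $S_0$ comes from a
$\si$-invariant spin structure. Then $\chi_S=1$.
\end{thm}

\nt{\bf Proof.} Write $K=M^2$. We first check that $L\cong N(K)$ as real
bundles. Lift $\si$ to the spin structure and compose the lifting with
the quaternionic structure of $S_0$. The result is an anti-linear
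isometry $\tau_0$ of $S_0$ covering $\si$. It is compatible with Clifford
multiplication, fixes the trivialization of $\La^2S_0^+$, and satisfies
$\tau_0^2=\ep$ with $\ep=\pm1$. By Schur's lemma
$\tau=\tau_0\otimes\kappa$, where $\kappa$ is an anti-linear isometry of
$K$ covering $\si$, with $\kappa^2=\ep$. Thus $L=K\otimes K$, with
involution $\kappa\otimes\kappa$. Choose $c\in{\bf C}$ with $c^2=\ep$.
Then $c=\ep\bar c$, which says precisely that the isomorphism
$$N(K)\to L,\qquad u\otimes v'\mapsto c\,u\otimes\kappa v,$$
is real.

Since $N(K)\cong N(M)^2$, the determinant of $S_1=S\otimes N(M)^{-1}$ is
trivial as a real bundle. By Proposition \ref{quat}, $\chi_{S_1}=1$ and
$X_\R$ is orientable. Over $X_\R$ we have $L\cong\ov L$, so
$8c_1(M)=2c_1(L)$ vanishes in the torsion-free group
$H^2(X_\R,{\bf Z})$. Hence $M$ is trivial over $X_\R$, and Proposition
\ref{twist} gives $\chi_S=\chi_{S_1}=1$. \qed

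\begin{cor}\label{four}
Suppose $4\mid c_1(L)$. The conclusion of Theorem \ref{A} holds in each
of the following cases:

(a) $L$ is the fourth power of a real bundle, up to real isomorphism;

(b) $H_1(X,{\bf Z})$ has no 2-torsion and $\si$ preserves some spin
structure;

(c) $b^1_\R=0$.
\end{cor}

\nt{\bf Proof.} An isomorphism $L\cong M^4$ trivializes the determinant
of $S_0=S\otimes M^{-2}$, and so defines a spin structure. In case (a) we
may take $S_0$ and the trivialization to be real, and then $\tau j$ lifts
$\si$ to this spin structure. In case (b) the group $H^2(X,{\bf Z})$ has
no 2-torsion, so all spin structures induce the same spin$^c$ structure
and we may use an invariant one. In case (c), $d=2c_1(M)^2-s_X/8$ is even
by Rokhlin's theorem that $16\mid s_X$ for spin $X$. \qed

\medskip
Case (b) covers the products of real curves given as examples in
\cite{tw}, because every real curve has an invariant spin structure
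\cite{a2, gh}.

\section{The projection map in non-orientable cases}\label{non}

In \cite[Section 4]{tw} the sign of a regular solution $(A,\Phi)$ is
found by carrying the canonical orientation along $(A,t\Phi)$ and
comparing it with an orientation at $t=0$. If $\chi_S(g)=-1$, this rule
gives opposite signs to $(A,\Phi)$ and $g(A,\Phi)$, which are the same
point of the moduli space. A more permissive definition
\cite[Section 5.2]{tw} asks only that $\pi_\R$ be {\em orientable}, that
is, that $\det\de_\R$ be trivial over ${\bf M}_\R$. The examples below rule
out both definitions.

Let $(X,\om)$ be a K\"ahler surface with an isometric anti-holomorphic
involution $\si$. The canonical spinor bundle $S_X=\La^{0,*}$ is real,
with $\tau\al=\ov{\si^*\al}$, and its Levi-Civita connection $A_0$ has
Dirac operator $\sqrt2(\bar\partial+\bar\partial^*)$. The Hodge
decomposition and $\si^*\om=-\om$ give $b^1_\R=h^{0,1}$ and
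$b^+_\R=1+h^{0,2}$, so $m=0$ for $S_X$. Write a positive spinor of $S_X$,
or of its twist by a line bundle, as $\al+\beta$ with $\al$ of type
$(0,0)$ and $\beta$ of type $(0,2)$. Up to non-zero constants,
$q(\al+\beta)$ has $\om$-component $|\al|^2-|\beta|^2$ and
$(0,2)$-component $\bar\al\beta$, see \cite{m}.

Any real pair with $D_A\Phi=0$ solves (\ref{sw}) for $h=q(\Phi)-F_A^+$.
This $h$ lies in $Q_\R$ exactly when the harmonic part of $q(\Phi)$ is
non-zero. We obtain our loops in ${\bf M}_\R$ in this way.

\subsection{A simply connected example}

\begin{pro}\label{quintic}
Let $X\subset{\bf CP}^3$ be the Fermat quintic with complex conjugation,
and let $S=S_X$. Then $H^1(X,{\bf R})=0$ and $m=0$, but $\pi_\R$ is not
orientable.
\end{pro}

\nt{\bf Proof.} Here $h^{0,1}=0$ and $h^{0,2}=4$, so $d=5$ and
$\chi_S(-1)=-1$. Take a harmonic $(0,2)$-form $\beta=\tau\beta\neq0$, and
consider the real harmonic spinors
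$$\Phi_t=\cos t+(\sin t)\beta,\qquad 0\le t\le\pi.$$
For $t=0,\pi/2,\pi$ the form $q(\Phi_t)$ has non-zero $L^2$ product with
$\om$. For the other values of $t$ it has non-zero product with $\beta$.
Since $\Phi_\pi=-\Phi_0$, the pairs $(A_0,\Phi_t)$ define a loop in
${\bf M}_\R$. Its monodromy is $-1$ by Proposition \ref{crit}. \qed

\medskip
\nt{\bf Remarks.} (1) The step of \cite[Section 3.2]{tw} that fails here
is the descent of $\det D_{A,\R}$ to $\mc{A}_\R/\mc{G}_\R$. When $d$ is odd,
the stabilizer $\{\pm1\}$ acts non-trivially on the fibers.

(2) Even when $\chi_S=1$, the last factor of (\ref{line}) need not have a
natural orientation. On the Fermat quartic, $D_{A_0,\R}$ is surjective
with kernel $(H^{0,0}\oplus H^{0,2})_\R$. Changing the sign of one
coordinate commutes with $\si$ and acts on this kernel as
$\mathrm{diag}(1,-1)$. This is why we fix the overall sign by orienting
the whole line (\ref{line}), and not only cohomology groups as in
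\cite{tw}. In \cite{b1} the invariant is likewise taken up to sign.

\subsection{An example with Chern class divisible by four}
Let $C={\bf C}/({\bf Z}+i{\bf Z})$, and consider the flat bielliptic surface
$$X=(C\times C)\big/\,(z,w)\sim(z+\tfrac12,-w),\qquad
\si(z,w)=(\bar z,\bar w).$$
Write $z=x+iy$, and let $p:X\to B={\bf C}/(\frac12{\bf Z}+i{\bf Z})$ be the
first projection. Choose $b\in B$ with $b\ne\bar b$, and put
$M=p^*\mc{O}(b)$.

\begin{pro}\label{biell}
(i) The canonical structure $S_X$ has $c_1(L)=0$ and $m=0$, but
$\chi_{S_X}(g)=-1$ for $g=e^{2\pi iy}\in\mc{G}_\R$.

(ii) The structure $S=S_X\otimes N(M)$ has $c_1(L)=4c_1(M)$ and $m=0$,
but $\pi_\R$ is not orientable.
\end{pro}

\nt{\bf Proof.} (i) The form $e^{2\pi ix}d\bar z\wedge d\bar w$ descends
to $X$ and trivializes $L=\La^{0,2}$ as a complex bundle. Consider the
flat real connections
$$A_t=A_0+2\pi it\,dy,\qquad |t|\le\tfrac12,$$
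for which $gA_{1/2}=A_{-1/2}$. By the Weitzenb\"ock formula, their
harmonic spinors of either chirality are parallel. For $t\ne0$ there are
none, because the holonomy in the $y$-direction is the scalar
$e^{-2\pi it}\ne1$. For $t=0$ they are the constant forms that descend to
$X$, and these are spanned by $1\in\Ga(S_X^+)_\R$ and
$d\bar z\in\Ga(S_X^-)_\R$. Moreover
$$D_{A_t}1=-\sqrt2\,\pi t\,d\bar z,$$
and the adjoint of $D_{A_t}$ sends $d\bar z$ to a constant. So
$D_{A_t,\R}$ is the direct sum of the $1\times1$ matrix $(-\sqrt2\pi t)$
and a family that is invertible for all $|t|\le\frac12$. Since the matrix
changes sign, the canonical orientations of the determinants at
$t=\pm\frac12$ belong to opposite orientations over $\mc{A}_\R$. But $g$
conjugates one of these two invertible operators to the other, so it
matches their canonical orientations. Hence $\chi_{S_X}(g)=-1$.

(ii) We have $N(M)=p^*P$, where $P=\mc{O}(b+\bar b)$ is a real holomorphic
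bundle of degree $2$. So $c_1(L)=4c_1(M)$. This class has square zero,
and so $m=0$ as for $S_X$. Since $p(X_\R)$ misses $b$, the bundle $M$ is
trivial over $X_\R$. Proposition \ref{twist} and (i) give $\chi_S(g)=-1$.

Give $P$ the Chern connection of an invariant metric, and let $P_t$ be
the holomorphic bundle obtained by adding $2\pi it\,dy$ to it. By
Riemann-Roch, $h^0(B,P_t)=2$ for all $t$. The real holomorphic sections
thus form a bundle of planes over $[-\frac12,\frac12]$, whose end fibers
are identified by $g$. A punctured plane is connected, so there is a
path $\al_t$ of non-zero real holomorphic sections with
$g\al_{1/2}=\al_{-1/2}$. The spinors $p^*\al_t$ are harmonic for $A_t$
coupled to $p^*P$, and $q(p^*\al_t)$ has non-zero $L^2$ product with
$\om$. They define a loop in ${\bf M}_\R$ with monodromy $\chi_S(g)=-1$.
\qed

\medskip
A loop in ${\bf M}_\R$ projects into a single chamber, so Theorem \ref{B}
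follows.

\medskip
\nt{\bf Remark.} The argument of \cite[Section 4]{tw} shows that the
complex Dirac determinant bundle over the Picard torus has even Chern
class, and infers that its real part is orientable. The inference
requires a square root compatible with the real structure, and an even
Chern class does not provide one. In part (i) the Chern class vanishes,
by the formula used there, and yet the real part over the circle
$\{[A_t]\}$ is a M\"obius band.

\end{document}
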